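\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bb}{\bar b}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{properties}[theorem]{Properties}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Moving singularities of plane curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic $p>0$ the general fibre of a morphism from a smooth surface to a curve can be singular. We determine, outside a set of density zero, which equisingularity classes occur in this way. The first term of the characteristic sequence must be a power of $p$. This is also sufficient when the gaps of the sequence exceed an explicit multiple of the square roots of its terms, and the square root cannot be improved.
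\end{abstract}

\section{Introduction}

Let $\pi\colon X\to C$ be a separable dominant morphism from a smooth surface to a smooth curve, over an algebraically closed field. Near a point of $X$ it is given by a power series $f(x,y)$, and the singular points of the fibres are the points common to all the polar curves of $f$. In characteristic zero they lie in finitely many fibres, by Bertini's theorem. Zariski \cite{Za} found that in characteristic $p$ they may sweep out a curve $Z$ which dominates $C$. For instance, if $m>1$ is prime to $p$, every level curve of $y^p-x^m$ has a cusp on the line $x=0$. The singularity of the general fibre along $Z$ is called a \emph{moving singularity}. The best known examples are the cusps of the quasi-elliptic fibrations of Bombieri and Mumford \cite{BM}.

Moving singularities are the most extreme behaviour of polar curves in positive characteristic. De Felipe, Garc\'ia Barroso and Gwo\'zdziewicz \cite{FGG} characterize the series $f$ for which $\partial f/\partial y$ decomposes along the Eggers--Wall tree as it does over $\mathbb C$. At a general point of $Z$ nothing of that decomposition survives, since the general polar curve is a multiple of $Z$. In particular the Milnor number is infinite (see \cite{HRS}). It is natural to ask which Eggers--Wall trees allow this, that is, which equisingularity classes occur as moving singularities.

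The study of this question goes back to Tate \cite{Ta}, whose genus change theorem says, in its local form, that $p-1$ divides $2\delta$. Bedoya and St\"ohr \cite{BS} gave an algorithm for the invariants of a given moving singularity, and St\"ohr \cite{St} obtained further restrictions on them. Shimada \cite{Sh} smoothed such fibrations by Frobenius base changes. Schr\"oer \cite{Sc} studied in any dimension which singularities appear on generic fibres, and completed the answer for rational double points. More recent work bounds the number of Frobenius base changes needed \cite{HSt}, constructs special families \cite{HSc} and computes semigroups in particular situations \cite{BMS}. To our knowledge, it was not known which classes with two or more characteristic pairs occur.

We answer the question for all classes outside a set of density zero. A moving singularity is a branch. Let $(\bb_0,\dots,\bb_h)$ be the sequence of generators of its semigroup with respect to $Z$, let $e_i=\gcd(\bb_0,\dots,\bb_i)$ and let $n_i=e_{i-1}/e_i$. It is classical that $\bb_0$ is a power of $p$, because it is the inseparable degree of $Z\to C$. Our main result (Theorem \ref{main}) is a converse. If $\bb_0$ is a power of $p$ and
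\[
\bb_{i+1}-n_i\bb_i\ \geq\ e_{i-1}^{\,8}\sqrt{\bb_{i+1}}\qquad(1\le i<h),
\]
then there is a polynomial in $\F_p[x,y]$ all of whose level curves have a singularity of this class on the line $x=0$. We call these inequalities the \emph{gap condition}.

The square root comes from the problem itself. Fix powers $n_1,\dots,n_h$ of $p$ and consider the classes with $\bb_h\le H$. The proportion of those which do not occur is $O(H^{-1/2})$, and it has exactly this order when $n_{h-1}=n_h=p$ (Corollary \ref{density}). For every choice of $n_1,\dots,n_h$ with $h\geq 2$ there are infinitely many classes which do not occur although their gaps grow like a power of $\bb_h$ (Theorem \ref{alltypes}). All of them satisfy Tate's congruence. The obstructions depend on the base $p$ digits of the generators. We do not decide every class which fails the gap condition.

The difficulty is to control semigroups under Frobenius maps. It is shown in \cite[Section 5]{FGG} that replacing $x$ by $x^{p^k}$ preserves the shape of an Eggers--Wall tree once the bamboo points are neglected. For a branch, these points carry all the information. We follow them simultaneously on all the surfaces of Shimada's smoothing process, and we prove that they are governed by a decreasing sequence of piecewise linear functions with prescribed slopes (Theorem \ref{law}). Both the construction and the obstructions come from this theorem.

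In the whole paper $K$ is an algebraically closed field of characteristic $p>0$. Section \ref{sec:2} collects what we need about branches and about values of differential forms. In Section \ref{sec:3} we attach a tower of rings to a moving singularity and prove Theorem \ref{law}. In Section \ref{sec:4}, after three lemmas, we prove the main theorem. Section \ref{sec:5} is devoted to the obstructions.

\section{Background on branches and valuations}\label{sec:2}

We write $i_0(f,g)=\dim_K K[[x,y]]/(f,g)$, and $f\sim g$ means that $f$ and $g$ differ by a unit factor.

\subsection{Characteristic sequences}

Given positive integers $\bb_0,\dots,\bb_h$, put
\[
e_i=\gcd(\bb_0,\dots,\bb_i),\qquad n_i=e_{i-1}/e_i,\qquad m_i=\bb_i/e_i,\qquad \gamma_i=\bb_{i+1}-n_i\bb_i .
\]
They form a \emph{characteristic sequence} if $e_0>\dots>e_h=1$ and $\gamma_i>0$ for $1\le i<h$. We call $(n_1,\dots,n_h)$ its \emph{type} and $\gamma_1,\dots,\gamma_{h-1}$ its \emph{gaps}. Put also
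\[
N_0=0,\qquad N_i=e_{i-1}\bb_i=n_ie_i^2m_i\quad(1\le i\le h),\qquad N_{h+1}=\bb_{h+1}=\infty .
\]
Then $N_{i+1}-N_i=e_i\gamma_i$ for $1\le i<h$. If $\bb_0$ is a power of $p$, then $m_1,\dots,m_h$ are prime to $p$. The following facts hold in any characteristic (see \cite{GP}).

\begin{properties}\label{branches}
Let $f\in K[[x,y]]$ be irreducible, $f\not\sim x$, and let $\Gamma$ be the semigroup of the finite numbers $i_0(f,g)$.
\begin{enumerate}[(a)]
\item The numbers $\bb_0=i_0(f,x)$ and $\bb_i=\min(\Gamma\setminus\langle\bb_0,\dots,\bb_{i-1}\rangle)$ form a characteristic sequence, which we call that of $f$ with respect to $x$. There are irreducible Weierstrass polynomials $g_1,\dots,g_{h+1}\in K[[x]][y]$, the key polynomials of $f$, with $\deg g_j=\bb_0/e_{j-1}$ and $i_0(f,g_j)=\bb_j$.
\item If $i_0(g,x)=\bb_0$ and $i_0(f,g)>N_h$, then $g$ is irreducible and has the same characteristic sequence as $f$.
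\item If $f$ is singular and $v_0<v_1<\cdots$ are the minimal generators of $\Gamma$, then the characteristic sequence of $f$ is $(v_0,v_1,v_2,\dots)$, or $(v_1,v_0,v_2,\dots)$, or $(lv_0,v_0,v_1,\dots)$ for an integer $l$ with $v_0<lv_0<v_1$.
\end{enumerate}
\end{properties}

We encode the characteristic sequence of $f$ in the nonincreasing step function
\[
\rho_f(t)=e_i\quad\text{for } N_i\le t<N_{i+1}.
\]
This is a rescaling of the Eggers--Wall tree of $f$: the index at an unmarked point of contact complexity $t/\bb_0^2$ is $\bb_0/\rho_f(t)$.

\begin{definition}\label{moving}
A characteristic sequence is \emph{moving} if there are a separable dominant morphism $\pi\colon X\to C$ from a smooth surface to a smooth curve over $K$, and an irreducible curve $Z\subset X$ dominating $C$, with the following property. For all but finitely many $z\in Z$, the germ at $z$ of the fibre through $z$ is a branch which has this characteristic sequence with respect to $Z$. A semigroup is \emph{moving} if it is generated by a moving sequence.
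\end{definition}

\begin{definition}
A characteristic sequence satisfies the \emph{gap condition} if $\gamma_i\geq e_{i-1}^{\,8}\sqrt{\bb_{i+1}}$ for $1\le i<h$.
\end{definition}

\subsection{Values of differential forms}

Let $L$ be a field of characteristic $p$ with $[L:L^p]=p^2$, and let $\nu$ be a real valuation of $L$ whose value group $\Lambda$ is isomorphic to $\Z^2$. Call a pair $u,v\in L^*$ \emph{adapted} if $\nu(u),\nu(v)$ is a basis of $\Lambda/p\Lambda$. Then the monomials $u^av^b$ with $0\le a,b<p$ have distinct values modulo $p\Lambda$, so they form a basis of $L$ over $L^p$. Define
\[
\nu\Bigl(A\frac{du}u+A'\frac{dv}v\Bigr)=\min\{\nu(A),\nu(A')\},\qquad
\nu\Bigl(A\frac{du}u\wedge\frac{dv}v\Bigr)=\nu(A).
\]
This is an elementary case of the K\"ahler seminorm of Temkin \cite{Te}. Our use of it is close in spirit to the different function of \cite{CTT}.

\begin{lemma}\label{forms}
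\begin{enumerate}[(a)]
\item These values do not depend on the adapted pair, and $\nu(dg/g)\ge0$ for all $g\in L^*$.
\item If $g\notin L^p$, then $\nu(dg)=\max_{w\in L}\nu(g-w^p)$. An element $w$ attains the maximum if and only if $\nu(g-w^p)\notin p\Lambda$. The value group of $L(g^{1/p})$ is $\Lambda+\Z\,\nu(dg)/p$.
\item If $dz\wedge dz'\neq0$, then $\nu(dz\wedge dz')-\nu(dz^{1/p}\wedge dz')=(1-\frac1p)\,\nu(dz)$, where the second form is taken over $L(z^{1/p})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=\sum g_{ab}^pu^av^b$ with $0\le a,b<p$. The nonzero terms have distinct values, and $dg=\sum g_{ab}^pu^av^b(a\frac{du}u+b\frac{dv}v)$. So $dg/g$ equals $a\frac{du}u+b\frac{dv}v$ plus a form of positive value, where $(a,b)$ indexes the lowest term. Hence the matrix relating the logarithmic differentials of two adapted pairs is invertible over the valuation ring. This proves (a). Moreover $\nu(dg)=\nu(g-g_{00}^p)\notin p\Lambda$. Therefore $\nu(g-w^p)=\min\{\nu(dg),p\nu(g_{00}-w)\}$, and (b) follows.

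For (c), take an adapted pair with $u=z-w^p$, so that $\nu(u)=\nu(dz)$. Then $u^{1/p},v$ is adapted in $L(z^{1/p})$. If $dz'=A\,du+A'\frac{dv}v$, then $\nu(dz\wedge dz')=\nu(u)+\nu(A')$. Over $L(z^{1/p})$ we have $du=0$, and $dw$ is a multiple of $dv$. Hence $dz^{1/p}\wedge dz'=A'\,du^{1/p}\wedge\frac{dv}v$, whose value is $\nu(u)/p+\nu(A')$.
\end{proof}

\section{The Frobenius tower of a moving singularity}\label{sec:3}

\begin{definition}
Let $f\in K[[x,y]]$ with $f(0,0)=0$, and put $f_k=f^{1/p^k}$. A \emph{Frobenius tower} of $f$ is a chain $K[[x,y]]=R_0\subset R_1\subset\cdots$ of power series rings $R_k=K[[x_k,y_k]]$, together with a choice of $z_k\in\{x_k,y_k\}$, such that
\begin{enumerate}[(T1)]
\item $R_{k+1}=R_k[z_k^{1/p}]$, and $x$ is a unit of $R_k$ times a power of $x_k$;
\item $f_k\in R_k$ and $df_k=J_k\,dz_k$, where $J_k$ is a unit of $R_k$ times a nonnegative power of $x_k$;
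\item $z_k=y_k=f_k$ for all large $k$.
\end{enumerate}
We call $k$ the \emph{level} of $R_k$, and denote by $L_k$ the field of fractions of $R_k$.
\end{definition}

The next proposition is a local form of the smoothing process of \cite{Sh} (see also \cite[Section 2]{HSt}).

\begin{pro}\label{tower}
Let $\pi\colon X\to C$ be a separable dominant morphism from a smooth surface to a smooth curve, and let $Z\subset X$ be an irreducible curve dominating $C$. For all but finitely many $z\in Z$, the fibre through $z$ has a local equation which admits a Frobenius tower, $x$ being a local equation of $Z$.
\end{pro}

\begin{proof}
Shrink $C$ and compose $\pi$ with an \'etale map to the affine line. We get a function $F$ which is not a $p$-th power in $K(X)$. Let $X_k$ be the normalization of $X$ in $K(X)(F^{1/p^k})$, and let $Z_k\subset X_k$ be the reduced preimage of $Z$. The surface $X_k$ maps to the curve $C_k$ with function field $K(C)^{1/p^k}$.

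Over the perfect closure of $K(C)$, the normalization of the generic fibre is smooth, and its point above $Z$ is \'etale. Both are defined over some $K(C_\kappa)$, so $Z_\kappa\to C_\kappa$ is separable. Put $f=F-F(z)$. For almost all $z$, the completed local ring of $X_\kappa$ above $z$ is then $K[[x_\kappa,f_\kappa]]$, where $x_\kappa$ is an equation of $Z_\kappa$. We put $R_k=K[[x_\kappa,f_k]]$ for $k\ge\kappa$.

Let $k<\kappa$, and let $V_k$ be the local ring of $X_k$ at the generic point of $Z_k$. Then $V_k\subset V_{k+1}$ is a finite purely inseparable extension of discrete valuation rings, of degree $p$. Choose a uniformizer $x_k$ of $V_k$, and an element $y_k\in V_k$ whose residue is not a $p$-th power. If the ramification index is $p$, we can take $x_k$ in $V_{k+1}^p$, and we put $z_k=x_k$. Otherwise the residue field of $V_{k+1}$ is $K(Z_k)^{1/p}$, we can take $y_k$ in $V_{k+1}^p$, and we put $z_k=y_k$.

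For almost all $z$, after subtracting a constant from $y_k$, the pair $x_k,y_k$ is a coordinate system of $X_k$ above $z$. Replacing $z_k$ by $z_k^{1/p}$ gives one of $X_{k+1}$. So the completed local rings satisfy (T1). Finally, $f_k$ lies in $K(X_{k+1})^p=K(X_k)^p(z_k)$ and not in $K(X_k)^p$. Thus $df_k=J_kdz_k$ for a nonzero rational function $J_k$ independent of $z$. Near almost every point of $Z_k$ its divisor is a multiple of $Z_k$, which gives (T2).
\end{proof}

For the rest of this section, fix a series $f$ with a Frobenius tower, and a level $\kappa$ at which (T3) has begun to hold. We may take $\kappa$ larger than any level under discussion.

\begin{lemma}\label{degree}
Each $f_k$ is irreducible in $R_k$, and $q_k=i_0(f_k,x_k)$ is a power of $p$. We have $q_k=pq_{k+1}$ if $z_k=x_k$, and $q_k=q_{k+1}$ if $z_k=y_k$. Moreover $x_k\sim x_\kappa^{q_k}$.
\end{lemma}

\begin{proof}
The extension $R_k\subset R_\kappa$ is purely inseparable and $f_\kappa$ is prime, so $f_k$ has only one irreducible factor, which is not $x_k$. A multiple factor would divide $J_k$. Hence $f_k$ is irreducible. The other statements follow from $f_k=f_{k+1}^p$ and $q_\kappa=1$, since $x_k\sim x_{k+1}^p$ when $z_k=x_k$, and $x_k\sim x_{k+1}$ when $z_k=y_k$.
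\end{proof}

In particular, the first term of a moving sequence is a power of $p$. For real $t\geq0$ put
\[
\rho_k(t)=\rho_{f_k}(t/p^k),
\]
where $f_k$ is taken with respect to $x_k$. Each $\rho_k$ is nonincreasing and continuous from the right, and $\rho_k(0)=q_k$.

Let $\nu_t$ be the monomial valuation of $R_\kappa=K[[x_\kappa,f_\kappa]]$ with $\nu_t(x_\kappa)=1$ and $\nu_t(f_\kappa)=t/p^\kappa$. Its restriction to $L_k$ does not depend on $\kappa$. For nonzero $g\in R_\kappa$, the function $t\mapsto\nu_t(g)$ is nondecreasing, concave and piecewise linear with rational coefficients. When $t$ is irrational, the residue field of $\nu_t$ is $K$, and we denote by $\Lambda_k(t)$ the value group of $L_k$.

\begin{lemma}\label{groups}
In this lemma and its proof, $\bb_j,e_j,n_j,N_j$ and the key polynomials $g_j$ are those of $f_k$.
\begin{enumerate}[(a)]
\item $\nu_t(x_k)=q_k$ and $\nu_t(g_j)=\min\{p^kN_j,t\}/(p^ke_{j-1})$.
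\item For irrational $t$ we have $\Lambda_k(t)=\Z\,\rho_k(t)\oplus\Z\,\dfrac{t}{p^k\rho_k(t)}$.
\item For irrational $t$ we have $\displaystyle\nu_t(dx_k\wedge dy_k)=q_k+\int_0^t\frac{ds}{p^k\rho_k(s)}$.
\end{enumerate}
\end{lemma}

Part (c) is a relative version of the formula for thinness in \cite{FJ}. We include a proof valid in characteristic $p$.

\begin{proof}
(a) In $R_\kappa$ the polynomial $g_j$ has only one irreducible factor, so its Newton polygon has at most one edge. Therefore $\nu_t(g_j)=\min\{A,A't/p^\kappa\}$, where $A$ and $A'$ are the orders of $g_j$ modulo $f_\kappa$ and modulo $x_\kappa$. On $R_k$ these two orders are proportional to $i_0(f_k,\cdot)$ and to $i_0(x_k,\cdot)$. Evaluating them at $x_k$ and at $f_k$ respectively, we find $A=i_0(f_k,g_j)$ and $A'=p^{\kappa-k}i_0(x_k,g_j)/q_k$. This gives (a).

(b) Let $p^kN_i<t<p^kN_{i+1}$ and put $g_0=x_k$. Then $\nu_t(g_j)=\bb_j$ for $j\le i$, and $\nu_t(g_{i+1})=t/(p^ke_i)$. Every polynomial in $K[[x_k]][y_k]$ is a finite sum of terms
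\begin{equation}\label{standard}
c(x_k)\,g_1^{a_1}\cdots g_{i+1}^{a_{i+1}},\qquad 0\le a_j<n_j\ \text{ for } 1\le j\le i .
\end{equation}
Terms with different exponents have different values. With the Weierstrass preparation theorem this shows that $\Lambda_k(t)$ is generated by the values of $g_0,\dots,g_{i+1}$.

(c) Let $V$ be the valuation ring of $\nu_t$ in $L_k$, and let $\Omega\cong V^2$ be the module of $1$-forms of nonnegative value. The forms $\omega_j=dg_j/g_j$, $0\le j\le i+1$, generate $\Omega$, since two of the $g_j$ form an adapted pair.

For $1\le j\le i$, expand $g_j^{n_j}-g_{j+1}$ as in \eqref{standard}. Only $g_0,\dots,g_j$ occur. As $\nu_t(g_{j+1})>n_j\bb_j$, the lowest term has the same initial form as $g_j^{n_j}$. This term does not involve $g_j$, because $e_{j-1}$ divides $n_j\bb_j$. Let $a_0,\dots,a_{j-1}$ be its exponents, $a_0$ being the order of its coefficient. Differentiating, we get relations
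\[
\sum_{l\le j}c_{jl}\,\omega_l-\frac{g_{j+1}}{g_j^{n_j}}\,\omega_{j+1}=0\qquad(1\le j\le i)
\]
with coefficients in $V$, whose rows reduce to the vectors $(-a_0,\dots,-a_{j-1},n_j,0,\dots,0)$.

These $i$ integer vectors generate the kernel of the surjection $\Z^{i+2}\to\Lambda_k(t)$, because they bring any exponents into the range \eqref{standard}. So they are independent modulo $p$. Hence the $i$ relations are a basis of the kernel of $V^{i+2}\to\Omega$. It follows that $\nu_t(\omega_0\wedge\omega_1)$ is the value of the minor obtained by deleting the first two columns, and this minor is triangular. Since $dx_k\wedge dy_k=g_0g_1\,\omega_0\wedge\omega_1$, we get
\[
\nu_t(dx_k\wedge dy_k)=q_k+\nu_t(g_1)+\sum_{j=1}^i\bigl(\nu_t(g_{j+1})-n_j\bb_j\bigr).
\]
By (a) and the equality $n_j\bb_j=N_j/e_j$, this is the stated formula.
\end{proof}

From $L_{k+1}^p\subset L_k\subset L_{k+1}$ and Lemma \ref{groups}(b) we see that $\rho_k(t)/\rho_{k+1}(t)$ is $1$ or $p$, first for irrational $t$ and then, by continuity from the right, for all $t$.

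\begin{definition}
The level $k$ is \emph{ramified at $t$} if $\rho_k(t)=p\rho_{k+1}(t)$, and \emph{unramified at $t$} otherwise. We put $w_k(t)=1$ in the first case and $w_k(t)=0$ in the second.
\end{definition}

Thus $\log_p\rho_k(t)$ is the number of levels $\ge k$ which are ramified at $t$. As $t$ grows the ramified levels move down, and $\log_pn_i$ of them disappear at $t=N_i$, where $n_i$ and $N_i$ now refer to $f$ itself. The next theorem restricts this motion.

\begin{theorem}\label{law}
Let $f$ have a Frobenius tower, and consider the continuous functions
\begin{equation}\label{mu}
\mu_k(t)=p^k\nu_0(J_kz_k)+\int_0^t\frac{1-w_k(s)}{\rho_k(s)}\,ds .
\end{equation}
For all $k\ge0$ and $t\ge0$ the following hold.
\begin{enumerate}[(a)]
\item The number $\mu_k(t)$, if $k$ is ramified at $t$, or $\mu_k(t)-t/\rho_k(t)$, if it is not, is an integer multiple of $p^{k+1}\rho_{k+1}(t)$.
\item $\mu_k(t)\ge\mu_{k+1}(t)$, with equality if $w_k(t)=w_{k+1}(t)$.
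\item $\mu_k(t)=t$ if $\rho_k(t)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By continuity from the right we may assume that $t$ is irrational. Lemmas \ref{forms}(c) and \ref{groups}(c) give
\[
\Bigl(1-\frac1p\Bigr)\nu_t(dz_k)=q_k-q_{k+1}+\int_0^t\Bigl(\frac1{p^k\rho_k}-\frac1{p^{k+1}\rho_{k+1}}\Bigr)ds .
\]
Here $q_k-q_{k+1}=(1-\frac1p)\nu_0(z_k)$, and the integrand is $(1-\frac1p)(1-w_k)/(p^k\rho_k)$. Since $\nu_t(J_k)$ does not depend on $t$, we obtain $\mu_k(t)=p^k\nu_t(df_k)$. As $L_{k+1}=L_k(f_k^{1/p})$, Lemma \ref{forms}(b) yields
\begin{equation}\label{step}
\Lambda_{k+1}(t)=\Lambda_k(t)+\Z\,\mu_k(t)/p^{k+1}.
\end{equation}
The number in (a) is rational by \eqref{mu}. So (a) follows from \eqref{step} and Lemma \ref{groups}(b).

Put $\lambda=\mu_{k+1}(t)/p^{k+1}$, and choose $g\in L_{k+1}$ with $\nu_t(f_{k+1}-g^p)=\lambda$. Then $g^p\in L_k$ and $\nu_t(f_k-(g^p)^p)=p\lambda$. By Lemma \ref{forms}(b) we have $\mu_k(t)\ge\mu_{k+1}(t)$, with equality unless $\lambda\in\Lambda_k(t)$. If $\lambda\in\Lambda_k(t)$, then \eqref{step} at level $k+1$ gives $p\Lambda_{k+2}(t)\subset\Lambda_k(t)$. By Lemma \ref{groups}(b), the integers $\rho_k(t)$ and $p\rho_{k+2}(t)$ then divide each other, so $w_k(t)\ne w_{k+1}(t)$. This proves (b). Part (c) follows from (b), because $\mu_k(t)=t$ for large $k$.
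\end{proof}

\begin{corollary}\label{S}
For $0\le t\le N_h$ put $\displaystyle S_k(t)=\int_t^{N_h}\frac{w_k(s)}{p^k\rho_k(s)}\,ds$. Then $t\le\mu_k(t)\le N_h$, and
\begin{equation}\label{eqS}
\mu_k-\mu_{k+1}=p^{k+1}(S_k-S_{k+1}),\qquad
\mu_0(t)=N_h-\int_t^{N_h}\frac{ds}{\rho_0(s)}+S_0(t).
\end{equation}
In particular $S_k(t)\ge S_{k+1}(t)$, with equality if $w_k(t)=w_{k+1}(t)$.
\end{corollary}

\begin{proof}
Each $\mu_k$ is nondecreasing and $\mu_k(N_h)=N_h$, which with Theorem \ref{law} gives the bounds. Both identities hold at $N_h$. Their sides have equal derivatives by \eqref{mu}, since $1/\rho_{k+1}=(1+(p-1)w_k)/\rho_k$.
\end{proof}

\begin{example}
The semigroup $\langle4,6,13\rangle$ is not moving in any characteristic. By Properties \ref{branches}(c) and Lemma \ref{degree}, it is enough to exclude the sequence $(4,6,13)$ for $p=2$. Here $N_1=24$ and $N_2=26$. For $24<t<26$ exactly one level $k$ is ramified, and $\mu_k(t)$ is a multiple of $2^{k+1}$ in $[t,26]$. So $k=0$ and $\mu_0(24)=26$. Just before $24$ we have $\rho_0=4$. Theorem \ref{law}(a) then requires that $4$ divide $26$ or that $8$ divide $26-24/4=20$, and both are false.
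\end{example}

\section{The gap condition is sufficient for a moving singularity}\label{sec:4}

In this section $(\bb_0,\dots,\bb_h)$ is a characteristic sequence, with $h\geq1$, which satisfies the gap condition and whose first term is a power of $p$. We write $n_i=p^{r_i}$. We will build a tower whose ramified levels form $h$ blocks, of lengths $r_1,\dots,r_h$. The $i$-th block will move down $r_i$ levels at a time and disappear at $t=N_i$. The first lemma chooses the values of $t$ at which it moves, so that the blocks stay apart. It is the only place where the gap condition is used.

\begin{lemma}\label{schedule}
For $1\le i\le h$ there are integers $d_i$ and
\[
N_i=t_{i,0}>t_{i,1}>\dots>t_{i,d_i}>0\ge t_{i,d_i+1},
\]
with $d_1=0$ and $d_i\ge1$ for $i\ge2$, which have the following properties.
\begin{enumerate}[(a)]
\item $t_{i,j}-t_{i,j+1}=n_i(t_{i,j-1}-t_{i,j})$ for $1\le j\le d_i$.
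\item $t_{i,d_i}=\alpha_in_i^{d_i+1}e_i^2$ for an integer $\alpha_i$ prime to $p$. If $i\ge2$, then $t_{i,d_i+1}=-\beta_in_i^{d_i+2}e_i^2$ for an integer $\beta_i\ge1$.
\item For $0\le t<N_i$ let $j_i(t)$ be the index $j$ with $t_{i,j+1}\le t<t_{i,j}$. If $i<h$, then $(j_i(t)+2)r_i\le(j_{i+1}(t)-1)r_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t_{1,1}=0$ and $\alpha_1=m_1$. For $i\geq2$, let $d_i$ be the largest integer such that $P_i=n_i^{d_i}$ is at most $\sqrt{\bb_i}/(e_{i-1}e_i)^4$. The gap condition and the inequality $\bb_{i+1}>\bb_i$ give, respectively,
\begin{align}
P_{i+1}\gamma_i/\bb_{i+1}&>n_i^8n_{i+1}^3\ge2n_i^2n_{i+1}^2&&(1\le i<h),\label{P1}\\
P_{i+1}/P_i&>n_i^4n_{i+1}^3\ge4n_i^3n_{i+1}^2&&(2\le i<h).\label{P2}
\end{align}
For $i\geq2$ we have $d_i\ge1$ by \eqref{P1}, and $m_i\ge4P_i^2$ by the choice of $d_i$.

Fix $i\ge2$ and drop it from the notation. Put $\Sigma_j=(n^j-1)/(n-1)$, so that $n^{j-1}\le\Sigma_j<2n^{j-1}$ for $j\ge1$. The open interval $(m/\Sigma_{d+1},m/\Sigma_d)$ has length greater than $m/(4n^{d-1})\ge n^{d+1}$. Hence it contains an integer $u\equiv(1-n)m\pmod{n^{d+1}}$. Define
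\[
t_j=ne^2(m-u\Sigma_j)\qquad(0\le j\le d+1).
\]
Then $t_d>0>t_{d+1}$ and (a) holds. Part (b) follows from $m-u\Sigma_j\equiv n^jm\pmod{n^{d+1}}$.

If $t_{j+1}\le t<t_j$, then $\Sigma_j/\Sigma_{d+1}<1-t/N<\Sigma_{j+1}/\Sigma_d$. Therefore
\begin{equation}\label{position}
n^j>\frac P{2n}\Bigl(1-\frac tN\Bigr),\qquad\text{and}\qquad n^j<2nP\Bigl(1-\frac tN\Bigr)\ \text{ if } j\ge1 .
\end{equation}
Now let $1\le i<h$ and $0\le t<N_i$. By \eqref{position},
\[
n_{i+1}^{\,j_{i+1}(t)-1}>\frac{P_{i+1}}{2n_{i+1}^2}\Bigl(1-\frac t{N_{i+1}}\Bigr).
\]
The right side exceeds $n_i^{\,j_i(t)+2}$. For $j_i(t)=0$ this follows from \eqref{P1}, since $1-N_i/N_{i+1}=\gamma_i/\bb_{i+1}$. For $j_i(t)\ge1$ it follows from \eqref{P2} and \eqref{position}. This proves (c).
\end{proof}

For $0\le t<N_i$ define the block
\[
B_i(t)=\{k\;:\;j_i(t)r_i\le k<(j_i(t)+1)r_i\}.
\]
Put $B_i(t)=\emptyset$ for $t\ge N_i$, and $B(t)=\bigcup_iB_i(t)$. By Lemma \ref{schedule}(c), the nonempty blocks come in increasing order. Moreover, the $r_i$ levels just above $B_i(t)$ lie outside $B(t)$, and so do the $r_i$ levels just below it when $j_i(t)\ge1$. With $j=j_i(t)$, put
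\[
D_k(t)=\begin{cases}
(t_{i,j}-t)/e_i&\text{if $k$ is the last level of $B_i(t)$,}\\
(t-t_{i,j+1})/e_{i-1}&\text{if $k+1$ is the first level of $B_i(t)$,}\\
0&\text{otherwise.}
\end{cases}
\]
The functions $D_k$ are continuous, by Lemma \ref{schedule}(a). By \eqref{mu}, if the levels of a tower which are ramified at $t$ are those of $B(t)$, then $D_k$ and $\mu_k-\mu_{k+1}$ have the same right derivative at $t$.

We now construct the tower. Take $\kappa>\max B(0)$, and put $A_\kappa=\F_p[y_\kappa][[x_\kappa]]$ and $F_\kappa=y_\kappa$. Given $A_{k+1}=\F_p[y_{k+1}][[x_{k+1}]]$, change coordinates by
\[
(\xi,\eta)=\begin{cases}
(x_{k+1},\ y_{k+1}+x_{k+1}^{\alpha_i})&\text{if $k$ is the last level of $B_i(0)$,}\\
(x_{k+1}+x_{k+1}^{\beta_i+1}y_{k+1},\ y_{k+1})&\text{if $k+1$ is the first level of $B_i(0)$,}\\
(x_{k+1},\ y_{k+1})&\text{otherwise.}
\end{cases}
\]
Put $(x_k,y_k)=(\xi^p,\eta)$ if $k\in B(0)$, and $(x_k,y_k)=(\xi,\eta^p)$ if not. Then $F_k=F_{k+1}^p$ belongs to $A_k=\F_p[y_k][[x_k]]$. Writing $(x,y)=(x_0,y_0)$, we arrive at a series $F=F_0\in\F_p[y][[x]]$ with $F(0,y)=y^{\bb_0}$.

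Fix $c\in K$. Let $c_k$ be the value of $y_k$ at the point above $(0,c)$, and put $R_k=K[[x_k,y_k-c_k]]$ for $k\le\kappa$. Continue the chain above $\kappa$ by adjoining roots of $y_\kappa-c_\kappa$.

\begin{lemma}\label{construction}
The rings $R_k$ form a Frobenius tower of $f=F-c^{\bb_0}$. Its ramified levels at $0$ are those of $B(0)$, and $\mu_k(0)-\mu_{k+1}(0)=D_k(0)$ for all $k$. Moreover, for $k=d_ir_i$ and $l=k+r_i$:
\begin{enumerate}[(a)]
\item $R_k=K[[x_l^{n_i},\,y_l-c_l+x_l^{\alpha_i}]]$ and $R_{l+r_i}^{\,n_i}=K[[x_l^{n_i},\,y_l-c_l]]$;
\item if $i\ge2$, then $x_k\in R_l^{\,n_i}$ and $x_k+x_k^{\beta_i+1}y_k\in R_{k-r_i}$.
\end{enumerate}
Here $R^{\,n}$ denotes the ring of $n$-th powers of the elements of $R$.
\end{lemma}

\begin{proof}
Let $z_k=x_k$ if $k\in B(0)$, and $z_k=y_k-c_k$ if not. Then (T1) and (T3) hold. We have $df_k=J_kdz_k$, where $J_k=(\partial f_{k+1}/\partial\xi)^p$ in the first case and $J_k=(\partial f_{k+1}/\partial\eta)^p$ in the second. Express $dz_{k+1}$ in terms of $d\xi$ and $d\eta$. In the three cases of the definition of $(\xi,\eta)$ we obtain, respectively,
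\[
J_k\sim\bigl(x_{k+1}^{\alpha_i-1}J_{k+1}\bigr)^p,\qquad
J_k\sim\bigl(x_{k+1}^{\beta_i+1}J_{k+1}\bigr)^p,\qquad
J_k=J_{k+1}^p,
\]
where the first relation uses that $p\nmid\alpha_i$. This proves (T2) by descending induction. It also shows that $\mu_k(0)-\mu_{k+1}(0)$ equals $p^{k+1}q_{k+1}\alpha_i$, $p^{k+1}q_{k+1}\beta_i$ or $0$. The first two numbers are $\alpha_in_i^{d_i+1}e_i$ and $\beta_in_i^{d_i+1}e_i$, and they equal $D_k(0)$ by Lemma \ref{schedule}(b). Parts (a) and (b) are read off from the construction, since the $r_i$ levels on either side of $B_i(0)$ lie outside $B(0)$.
\end{proof}

Theorem \ref{law} alone does not prevent a block of length greater than one from breaking up. The next lemma does. It holds for any Frobenius tower.

\begin{lemma}\label{persistence}
Let $n=p^r$ and $k\ge r\ge1$. Assume that $\rho_{k-r}=\rho_k=ne$ and $\rho_{k+r}=e$ on an interval $[\tau_1,\tau_2)$, where $e$ is a constant and $0\le\tau_1<\tau_2$. Let $\tau_0$ be given by one of the following:
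\begin{enumerate}[(i)]
\item $\tau_0=\tau_1$;
\item $\tau_0=-\beta p^kn^2e^2$ for an integer $\beta\ge1$, provided that $\tau_1=0$, $x_k\in R_{k+r}^{\,n}$ and $x_k+x_k^{\beta+1}g\in R_{k-r}$ for some $g\in R_k$.
\end{enumerate}
If $\tau_2\le t<\tau_2+(\tau_2-\tau_0)/n$ and $\rho_{k+r}(t)=e$, then $\rho_{k-r}(t)=ne$.
\end{lemma}

\begin{proof}
The fields $M=L_{k-r}$ and $M'=L_{k+r}^{\,n}$ lie between $L_k^{\,n}$ and $L_k$. We will approximate an element of $M'$ by one of $M$. Let $\cO$ be the ring of fractions of elements of $R_\kappa$ whose denominator has constant value $\nu_s$ for $s\ge\tau_1$. For nonzero $u\in\cO$, the function $s\mapsto\nu_s(u)$ is nondecreasing and concave on $[\tau_1,\infty)$. If it is constant, then $u$ is a unit of $\cO$.

Put $\sigma=1/(p^kne)$. By Lemma \ref{groups}(a), Laurent monomials in the first coordinate and in the key polynomials provide units $T\in M$ and $T'\in M'$ of $\cO$ of value $ne$. There is a key polynomial $W$ of $f_k$ with $\nu_s(W)=\sigma s$ for $s\le\tau_2$. Since $\rho_{k+r}(t)=e$, the $n$-th power of a key polynomial of $f_{k+r}$ is an element $U\in R_{k+r}^{\,n}$ with $\nu_s(U)=n\sigma s$ for all $s\le t'$, where $t'>t$. We may take $t'$ irrational and smaller than $\tau_2+(\tau_2-\tau_0)/n$. Now fix an irrational $s\in(\tau_1,\tau_2)$ so close to $\tau_2$ that
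\begin{equation}\label{theta}
n\sigma t'<n\sigma s+\theta,\qquad\text{where }\theta=\sigma(s-\tau_0).
\end{equation}

\medskip
\emph{Claim 1:} Every nonzero $u\in\cO\cap L_k$ is a limit, for $\nu_s$, of finite sums of terms $cT^aW^b$ with $c\in K$, $a\in\Z$ and $b\geq0$, where each term has value at least that of $u$ both for $\nu_s$ and for $\nu_{\tau_1}$. The same holds for $u\in\cO\cap M'$ with terms $cT'^aW^{nb}$.

Indeed, by Lemma \ref{groups}(b) we can write $\nu_s(u)=ane+b\sigma s$ with $a,b\in\Z$. As $s$ is irrational, this formula persists near $s$. Monotonicity gives $b\ge0$, and concavity gives $ane+b\sigma\tau_1\ge\nu_{\tau_1}(u)$. Subtract the multiple of $T^aW^b$ which raises $\nu_s$, and repeat. All the pairs $(a,b)$ that appear satisfy these two inequalities, and only finitely many such pairs have $ane+b\sigma s$ below a given bound. So the values of the remainders tend to infinity. The argument for $M'$ is the same, since its value group is $\Z\,ne\oplus\Z\,n\sigma s$.

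\medskip
\emph{Claim 2:} There is a unit $T''\in M$ of $\cO$ with $\nu_s(T'-T'')\ge ne+\theta$.

In case (i), expand $T'$ in terms $cT^aW^b$ by Claim 1. Those with $b\ge1$ have value at least $ne+\sigma(s-\tau_1)$. Let $T''$ be the sum of the terms with $b=0$ in a close enough approximation. It is a polynomial in $T$ of order one, hence a unit of $\cO$.

In case (ii), $W$ has degree one. So the element $\xi=x_k+x_k^{\beta+1}g$ of $R_{k-r}$ is congruent modulo $x_k^{\beta+1}W$ to a series $\varphi(x_k)\in K[[x_k]]$ of order one. Take $T''=\varphi^{-1}(\xi)\in R_{k-r}$. Then $T''\equiv x_k$ modulo $x_k^{\beta+1}W$. We may choose $T'=x_k$, and we get $\nu_s(T'-T'')\geq(\beta+1)ne+\sigma s=ne+\theta$.

\medskip
Approximate $U$ closely by a sum of terms $cT'^aW^{nb}$ as in Claim 1, and replace $T'$ by $T''$ in this sum. We obtain $U''\in\cO\cap M$ with $\nu_s(U-U'')\ge n\sigma s+\theta$. By monotonicity and \eqref{theta}, we have $\nu_{t'}(U-U'')>\nu_{t'}(U)$. Hence $\nu_{t'}(U'')=t'/(p^{k-r}ne)$ belongs to $\Lambda_{k-r}(t')$. By Lemma \ref{groups}(b), $ne$ divides $\rho_{k-r}(t')$. Since $\rho_{k-r}$ is nonincreasing, the lemma follows.
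\end{proof}

\begin{theorem}\label{main}
Let $(\bb_0,\dots,\bb_h)$ be a characteristic sequence which satisfies the gap condition, with $\bb_0$ a power of $p$. Then there is a polynomial $\Phi\in\F_p[x,y]$ with $\Phi(0,y)=y^{\bb_0}$ such that, for every $c\in K$, the level curve of $\Phi$ through $(0,c)$ has at this point a branch with characteristic sequence $(\bb_0,\dots,\bb_h)$ with respect to $x$, and no other branch. In particular the sequence is moving.
\end{theorem}

\begin{proof}
Consider the tower of Lemma \ref{construction}. We claim that for every $t\geq 0$ its ramified levels are those of $B(t)$. Both sets are step functions of $t$, continuous from the right, and they agree at $0$. If the claim fails, there is a least $t>0$ at which they differ. Then $\mu_k-\mu_{k+1}=D_k$ on $[0,t]$ for every $k$. Let $k$ be the highest level at which the two sets differ at $t$. There are four cases.

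\medskip
\emph{Case 1:} $k\in B(t)$ and $k+1\notin B(t)$. Both levels are unramified and $D_k(t)>0$. This contradicts Theorem \ref{law}(b).

\medskip
\emph{Case 2:} $k\notin B(t)$ and $k+1\notin B(t)$. Then $k$ is ramified and $k+1$ is not. So $\mu_k-\mu_{k+1}$ vanishes at $t$ and has negative right derivative. This also contradicts Theorem \ref{law}(b).

\medskip
\emph{Case 3:} $k\notin B(t)$ and $k+1\in B_i(t)$. Both levels are ramified, so $D_k(t)=0$. This means that $t=t_{i,j+1}$, where $j=j_i(t)$ and $k=jr_i-1$. Just before $t$ we have $j_i=j+1$, and by Lemma \ref{schedule}(c) the blocks $B_1,\dots,B_{i-1}$ then lie below $k$. So $\rho_k=e_{i-1}$ just before $t$, while $\rho_k(t)=pe_{i-1}$. This is impossible, because $\rho_k$ is nonincreasing.

\medskip
\emph{Case 4:} $k$ and $k+1$ belong to $B(t)$, hence to the same block $B_i(t)$. Drop the index $i$, and put $j=j_i(t)$ and $l=(j+1)r$. The level $k$ is unramified, and the two sets agree above it. Therefore
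\begin{equation}\label{broken}
\rho_{l+r}(t)=\rho_l(t)=e,\qquad\rho_{l-r}(t)<ne .
\end{equation}

Suppose that $j<d$. On the interval $[\max\{0,t_{j+2}\},t_{j+1})$ the claim holds and the block starts at $l$. So $\rho_{l-r}=\rho_l=ne$ and $\rho_{l+r}=e$ there. Apply Lemma \ref{persistence} at level $l$, with $\tau_2=t_{j+1}$ and $\tau_0=t_{j+2}$. We are in case (i) if $j+1<d$. If $j+1=d$ we are in case (ii), by Lemmas \ref{schedule}(b) and \ref{construction}(b). Since $t<t_j=\tau_2+(\tau_2-\tau_0)/n$, we get $\rho_{l-r}(t)=ne$, against \eqref{broken}.

Suppose that $j=d$. As $\rho_{l+r}(t)=e$, there are an irrational $s\in(t,t_d)$ and an element $U\in R_{l+r}^{\,n}$ with $\nu_s(U)=s/(p^le)$. By Lemma \ref{construction}(a), substituting $y_l+x_l^\alpha$ for $y_l$ in $U$ gives an element $U''\in R_{l-r}$. The difference $U-U''$ is divisible by $x_l^\alpha$, whose value is $\alpha e=t_d/(p^le)>\nu_s(U)$. So $s/(p^{l-r}ne)$ belongs to $\Lambda_{l-r}(s)$, and $\rho_{l-r}(s)\ge ne$. This contradicts \eqref{broken} again.

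\medskip
The claim is proved. It gives $\rho_0=e_i$ on $[N_i,N_{i+1})$ for all $i$. Hence $F-c^{\bb_0}$ has the required characteristic sequence at $(0,c)$. Let $\Phi$ be the truncation of $F$ modulo $x^a$, where $a\bb_0>N_h$. Then $i_0(F-c^{\bb_0},\Phi-c^{\bb_0})\ge a\bb_0$, and Properties \ref{branches}(b) finish the proof.
\end{proof}

Resolving the base points of the pencil $\Phi=\lambda$ realizes the same singularity on a smooth rational projective surface. By Properties \ref{branches}(c) we can also state the result without reference to $Z$. Observe that exchanging the first two terms of a characteristic sequence does not change the gaps.

\begin{corollary}
Let $v_0<\dots<v_h$ be the minimal generators of the semigroup $\Gamma$ of a singular plane branch, and let $\gamma_i$ be the gaps of this sequence. If $\Gamma$ is moving, then $v_0$ or $v_1$ is a power $q$ of $p$. Conversely, if this holds and $\gamma_i\ge q^8\sqrt{v_{i+1}}$ for $1\le i<h$, then $\Gamma$ is moving.
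\end{corollary}

\begin{example}
The proof applies whenever integers as in Lemma \ref{schedule} exist. Let $p=2$ and consider $(4,6,59)$, for which $N_1=24$ and $N_2=118$. We can take $(t_{2,0},\dots,t_{2,4})=(118,108,88,48,-32)$. Then $\alpha_1=\alpha_2=3$, $\beta_2=1$ and $B(0)=\{0,3\}$. The construction gives
\[
F\equiv(y^2+x^3)^2+x^{12}+x^{16}(y^2+x^3)\pmod{x^{20}},
\]
and $\langle4,6,59\rangle$ is moving in characteristic $2$.
\end{example}

\section{A gap condition cannot be avoided}\label{sec:5}

In this section $h\ge2$, and we study the last gap. For a characteristic sequence whose first term is a power of $p$, we write
\[
N=N_h,\quad N'=N_{h-1},\quad N''=N_{h-2},\quad\gamma=\gamma_{h-1},\quad E=n_{h-1}n_h=p^r .
\]
Thus $N-N'=n_h\gamma$. When the sequence is moving, we fix a series with this sequence and with a Frobenius tower, as provided by Proposition \ref{tower}. Exactly $r$ levels are ramified at each $t\in[N'',N')$.

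\begin{lemma}\label{packed}
If the ramified levels at some $t\in[N'',N')$ are $0,\dots,r-1$, then $E-1$ divides $(n_h-1)\gamma$.
\end{lemma}

\begin{proof}
By Theorem \ref{law}, $c=\mu_0(t)=\mu_{r-1}(t)$ is an integer and $\mu_r(t)=t$. The first identity in \eqref{eqS} gives $S_0(t)=S_{r-1}(t)=(c-t)/E$. The second one becomes
\[
c=N-\frac{N'-t}E-\gamma+\frac{c-t}E,
\]
that is, $(E-1)(c-N')=E(n_h-1)\gamma$.
\end{proof}

\begin{theorem}\label{alltypes}
Let $h\ge2$ and let $n_1,\dots,n_h>1$ be powers of $p$. There are $\varepsilon>0$ and infinitely many characteristic sequences of type $(n_1,\dots,n_h)$ which are not moving and whose gaps all exceed $\bb_h^{\,\varepsilon}$.
\end{theorem}

\begin{proof}
Let $P$ be a large power of $p^2$, and put $G_j=P^{3^j}$ for $0\le j\le r$. Consider the following condition on an integer $N\in[2G_r,4G_r)$:
\begin{equation}\label{far}
\operatorname{dist}\bigl((e-1)N,\ G_j^{3/2}\Z\bigr)>EG_j\qquad\text{for all } e\in\{p,p^2,\dots,E\}\text{ and }0\le j<r .
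\end{equation}
Since $e-1$ is prime to $p$, it fails for a proportion $O(P^{-1/2})$ of these integers. So we can choose $N=n_h\bb_h$ satisfying \eqref{far}, with $p\nmid\bb_h$.

Next choose $m_{h-1}$, prime to $p$, such that $P/2\le N-N'\le P$ and $E-1$ does not divide $(n_h-1)\gamma$. This is possible because $\gamma=\bb_h-Em_{h-1}$, so that adding $p$ to $m_{h-1}$ changes $(n_h-1)\gamma$ modulo $E-1$. Finally, choose $m_1,\dots,m_{h-2}$ prime to $p$ with $N_i=iN/(2h)+O(1)$. For any $\varepsilon<3^{-r}$ and large $P$, all the gaps exceed $\bb_h^{\,\varepsilon}$.

Suppose that this sequence is moving. The interval $[N-G_r,N-G_0)$ is contained in $[N'',N')$. For $t$ in it, let $k(t)$ be the lowest unramified level. By Lemma \ref{packed}, $k(t)<r$. The function $k(t)$ is nondecreasing, because $k(t)\ge l$ means that $\rho_l(t)\le E/p^l$. Hence it has a constant value $k$ on one of the $r$ intervals $[t',t'')=[N-G_{j+1},N-G_j)$. There $\rho_k=e$, where $e=E/p^k>1$, and $\mu_k(t)=c+t/e$ for a constant $c$. From $t''\le\mu_k(t'')\le N$ we get
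\begin{equation}\label{near}
|ec-(e-1)N|\le EG_j .
\end{equation}

Let $a$ be the lowest level above $k$ which is ramified at $t'$. Then $\mu_k(t')=\mu_{a-1}(t')$, so $p^a$ divides $c$ by Theorem \ref{law}(a). At each point of $[t',t'')$ some level $l$ with $k<l\le a$ is ramified, since $\rho_{a+1}<e$ there. For these levels Corollary \ref{S} gives $S_l(t')\le S_k(t')\le G_j$. Therefore
\[
G_j^3-G_j=t''-t'\le\sum_{l=k+1}^ap^lE\,S_l(t')\le2p^aEG_j .
\]
For large $P$ this forces $p^a\ge G_j^{3/2}$. So $G_j^{3/2}$ divides $c$, and \eqref{near} contradicts \eqref{far}.
\end{proof}

When $n_{h-1}=n_h=p$ only two levels are ramified, and we can follow them up to the square root threshold.

\begin{theorem}\label{sharp}
Consider a moving sequence with $n_{h-1}=n_h=p$. Put $m=m_{h-1}$ and $\ell=m-N_{h-2}/p^3$, so that $\ell=m$ when $h=2$. If $p+1$ does not divide $\gamma$, then there is an integer $j$ with $0\le j\le3\gamma$ such that $(p^2-1)m+j$ is divisible by a power of $p$ which is at least $\ell/(2\gamma)$.
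\end{theorem}

\begin{proof}
We have $N'=p^3m$, $N'-N''=p^3\ell$ and $N-N'=p\gamma$. We only consider $t\in[N'',N)$. Let $b(t)$ be the highest ramified level, which is a nonincreasing function, and let $\lambda_k$ be the length of the set where $b(t)=k$. By Lemma \ref{packed}, $b(t)\ge2$ for $t<N'$. Hence $\lambda_0+\lambda_1\le p\gamma$.

Let $I_k$ be the interval, possibly empty, on which $\rho_k=\rho_{k+1}=p$. For $t\in I_k$ we have
\[
\mu_k(t)=c_k+t/p\quad\text{with } c_k\in p^{k+2}\Z,\qquad S_k(t)=\lambda_k/p^{k+1}.
\]
If $I_k$ meets $I_{k+1}$, then Theorem \ref{law}(b) and Corollary \ref{S} give $c_{k+1}=c_k$ and $\lambda_{k+1}=p\lambda_k$. Put $S=S_0(N'')$.

\medskip
\emph{Claim:} Either the conclusion holds, or $S\le2p\gamma$.

If $I_1$ is empty, then the level $0$ is unramified before $N'$, and $S\le\gamma$. Suppose that $I_1$ is not empty, and let $k\ge1$ be the least index with $I_k\cap I_{k+1}=\emptyset$. Then $I_k$ is not empty, $c_k=c_1$, and $\lambda_l=p^{l-1}\lambda_1$ for $1\le l\le k$. Let $t'=\min I_k$, so that $b(t')=k+1$. The set of $t\geq t'$ with $b(t)=k+1$ has length $p^{k+2}S_{k+1}(t')\le p^{k+2}S_k(t')=p\lambda_k$. Therefore
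\begin{equation}\label{time}
N-t'\le\lambda_0+\lambda_1(1+p+\dots+p^k)\le2p^{k+1}\gamma .
\end{equation}

If $t'>N''$, then $\rho_k=p^2$ on $[N'',t')$, so the levels $0,\dots,k-1$ are unramified there. Hence $S=S_{k-1}(N'')\le(N-t')/p^k\le2p\gamma$.

If $t'=N''$, then \eqref{time} gives $p^k\ge\ell/(2\gamma)$. Let $t''$ be the right endpoint of $I_1$. Since $\rho_2(t'')=1$, we have $N'\le t''\le\mu_1(t'')\le N$. So $c_1=\mu_1(t'')-t''/p$ satisfies
\[
0\le c_1-p^2(p-1)m\le p\gamma .
\]
The integer $(p+1)c_1/p^2$ is divisible by $p^k$, and it has the form $(p^2-1)m+j$ with $0\le j\le3\gamma$. This proves the claim.

\medskip
Assume now that $S\le2p\gamma$, and let $a$ be the lowest ramified level at $N''$. At each point of $[N'',N')$ some level $l\le a$ is ramified, and $S_l(N'')\le S$. Hence
\[
p^3\ell\le\sum_{l=0}^ap^{l+2}S\le2p^3\gamma\,(1+p+\dots+p^a).
\]
If $a=0$, then $\ell\le2\gamma$ and the conclusion is trivial. Let $a\ge1$. The last inequality gives $p^{a+1}\ge\ell/(2\gamma)$. Since $\mu_0(N'')=\mu_{a-1}(N'')$, the number $c=\mu_0(N'')-N''/p^2$ is divisible by $p^{a+2}$. By \eqref{eqS},
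\[
c=N-N'/p^2-\gamma+S=p(p^2-1)m+(p-1)\gamma+S .
\]
Thus $c/p$ is the required integer.
\end{proof}

Theorems \ref{main} and \ref{sharp} together measure the set of classes which do not occur.

\begin{corollary}\label{density}
Let $n_1,\dots,n_h>1$ be powers of $p$. Among the characteristic sequences of type $(n_1,\dots,n_h)$ with $\bb_h\le H$, the proportion of those which are not moving is $O(H^{-1/2})$. If $n_{h-1}=n_h=p$, then for large $H$ it lies between two positive constant multiples of $H^{-1/2}$.
\end{corollary}

\begin{proof}
These sequences correspond to the positive integers $m_1,\dots,m_h$, prime to $p$, with $m_{i+1}>n_in_{i+1}m_i$ and $m_h\le H$. Their number has order $H^h$, and $O(H^{h-1/2})$ of them fail the gap condition. Theorem \ref{main} gives the upper bound.

Let $n_{h-1}=n_h=p$, and let $P$ be the largest power of $p$ with $P^2\le H/(4p^2)$. Consider the sequences such that
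\begin{itemize}
\item $m=m_{h-1}$ lies in $[H/(4p^2),H/(2p^2)]$, and the residue of $(p^2-1)m$ modulo $P$ lies in $[1,P/2]$;
\item $N''\le N'/2$, $\gamma\le P/7$, and $p+1$ does not divide $\gamma$.
\end{itemize}
Their number has order $H^{h-1/2}$. For each of them $\ell/(2\gamma)\ge P$, and no integer $(p^2-1)m+j$ with $0\le j\le3\gamma$ is divisible by $P$. By Theorem \ref{sharp} they are not moving.
\end{proof}

The last example shows that the square root is also optimal for semigroups, when the curve $Z$ is not prescribed.

\begin{example}
Let $P>4$ be a power of $p$. Choose $m$ with $\frac32P^2\le m<2P^2$ and $(p^2-1)m\equiv1\pmod P$. Let $\gamma$ be prime to $p$, with $1\le\gamma\le P/4$. Then
\[
\langle p^2,\ pm,\ p^2m+\gamma\rangle\ \text{ is moving if and only if $p+1$ divides $\gamma$.}
\]
Indeed, by Properties \ref{branches}(c), a moving sequence which generates this semigroup is either $(p^2,pm,p^2m+\gamma)$ or $(p^l,p^2,pm,p^2m+\gamma)$ with $p^{l-1}<m$. So $\ell=m$ or $\ell=m-p^{l-1}$. In both cases $\ell\ge P^2/2$, hence $\ell/(2\gamma)\ge P$. Since $1+3\gamma<P$, Theorem \ref{sharp} shows that $p+1$ divides $\gamma$.

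Conversely, suppose that $m'=pm+\gamma/(p+1)$ is an integer. All the level curves of $y^{p^2}-x^{pm}-x^{m'}$ are translates of the curve $x=T^{p^2}$, $y=T^{pm}+T^{m'}$. Write $m'=am+bp$ with $0<a<p$ and $b\ge0$. On this curve the polynomial $y^p-x^m-x^by^a$ has order $(p+1)m'-pm=p^2m+\gamma$, which is prime to $p$. It differs from the key polynomial $g_2$ by a polynomial of degree less than $p$, which is zero or has order divisible by $p$. Hence $\bb_2=p^2m+\gamma$.
\end{example}

\end{document}
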